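# Quasilimiting behavior for one-dimensional diffusions with arbitrary killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Steinsaltz [*Ann. Probab.* **40** (2012) 162–212] proved that a killed diffusion on the half-line, conditioned on survival, converges exactly when its principal eigenfunction is integrable, provided that the killing rate at infinity is separated from the principal eigenvalue. We remove the proviso. The equivalence holds, in total variation, for every killing measure. The left boundary may be regular, exit or entrance, or natural subject to an exponential moment condition which we show cannot be dropped. On the half-line with low killing at infinity, we also find the exact rate of convergence in the absence of a spectral gap, and we characterize the domains of attraction of the minimal and nonminimal quasistationary distributions.

*AMS subject classifications.* Primary 60J60; secondary 60J35, 47E05.

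*Key words.* Killed diffusions, Yaglom limit, total positivity, domain of attraction.

## 1. Introduction

### 1.1. Background and history

When a Markov process $X$ is started from a distribution $\nu$ and killed at a random time $\tau$, its survivors are described by
$$\mu_t^\nu=\mathbb P_\nu(X_t\in\cdot\mid\tau>t).\tag{1.1}$$
A limit of these distributions as $t\to\infty$ is called a *Yaglom limit*. It is necessarily *quasistationary*, that is, a fixed point of (1.1).

The basic model is the diffusion on the half-line generated by $-L=\frac12\frac{d^2}{dx^2}+b\frac d{dx}-\kappa$, with $0$ regular and $\infty$ inaccessible. Let $\lambda_0$ be the bottom of the spectrum of $L$, and let $\varphi$ be the positive solution of $L\varphi=\lambda_0\varphi$ that satisfies the boundary condition at $0$. Since Mandl (1961), the candidate for the limit has been the measure with density proportional to $\varphi$ with respect to the speed measure. Collet, Martínez and San Martín (1995) studied the case $\kappa\equiv0$, and Steinsaltz and Evans (2007) introduced internal killing.

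Kolb and Steinsaltz (2012) showed that convergence is equivalent to integrability of $\varphi$ when $\liminf_{x\to\infty}\kappa(x)>\lambda_0$ or $\lim_{x\to\infty}\kappa(x)<\lambda_0$. This leaves out the critical case $\kappa(x)\to\lambda_0$, as well as killing rates that oscillate across $\lambda_0$. The critical case is common: Brownian motion with any decreasing killing rate belongs to it. Hening and Kolb (2019) later treated singular boundaries, and Champagnat and Villemonais (2017, 2023) gave general criteria for exponentially fast convergence. To our knowledge, the equivalence has remained open for unrestricted $\kappa$.

Less is known about the finer questions. Without a spectral gap, a rate of order $1/t$ is known for Brownian motion with constant drift [Oçafrain (2020)]. Initial distributions of unbounded support were studied for that process by Martínez, Picco and San Martín (1998), for the Ornstein–Uhlenbeck process by Lladser and San Martín (2000), and for the absorbed random walk by Pollett (2026). For general drift and $\kappa\equiv0$, Yamato (2022) reduced convergence to a property of the tail of $\tau$, under a hypothesis he calls first hitting uniqueness.

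### 1.2. Heuristics

At large times the transition density is locally proportional to $\varphi(x)\varphi(y)$. The difficulty is to show that, when $\varphi$ is integrable, the survivors do not accumulate far away. Earlier proofs compare two exponential rates, $\lambda_0$ near the origin and $\kappa$ near infinity, and so they give no information when the rates agree.

We use the order of the real line instead. Transforming the process by $\varphi$ removes the killing, and a diffusion without killing is stochastically monotone. By symmetry of the kernel, if we start from $\varphi$ cut off to the right of some point, then the ratio of the evolved density to $\varphi$ is a decreasing function of position at all times. Thus a multiple of $\varphi$ dominates the right tail, whatever the killing may be. Total positivity transfers this domination to other initial distributions.

Total positivity of diffusion kernels is due to Karlin and McGregor (1959). Order arguments have a long history for birth–death chains [Keilson and Kester (1977)], and Ferrari and Rolla (2015) used them to obtain Yaglom limits for chains started from a minimal state.

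### 1.3. Main results

The assumptions are stated in Section 2. The first two results concern general diffusions on an interval, and the others concern the half-line model.

(i) *Yaglom convergence is equivalent to integrability.* Suppose the left boundary is not natural or, more generally, that it satisfies condition (H) below. If $\varphi$ is integrable, the conditioned process converges in total variation from every compactly supported initial distribution. Otherwise it escapes to the right endpoint. This is Theorem 4.1.

(ii) *Sharpness.* If the strict inequality in (H) is weakened to an equality, the process can escape although $\varphi$ is integrable, and its mass can split. This is Proposition 5.1.

(iii) *Escape from all initial distributions.* If $\varphi$ is not integrable, the process escapes from every initial distribution, and there is no quasistationary distribution. This is Proposition 4.2.

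(iv) *Rate of convergence.* The distance to the limit is bounded in terms of one function $\delta(t)$ of the spectral measure. Without a spectral gap it is asymptotic to an explicit multiple of $\delta(t)$, under a moment condition that holds for recurrent motion with low killing. This is Theorem 4.3.

(v) *Domains of attraction.* Suppose the motion is recurrent, $\infty$ is natural, and $\limsup\kappa<\lambda\le\lambda_0$. An initial distribution is attracted to the quasistationary distribution with rate $\lambda$ if and only if the probability $H(t)$ of a visit to $0$ after time $t$ satisfies $H(t+u)/H(t)\to e^{-\lambda u}$. This is Theorem 4.5.

These results go beyond earlier work in the following ways.

- Item (i) removes every hypothesis on the killing at infinity from the main theorem of Kolb and Steinsaltz (2012). It also allows singular coefficients, a singular left boundary and an accessible right boundary.
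- Item (iv) requires neither a spectral gap nor an explicit transition density.
- Item (v) removes the uniqueness hypothesis from Yamato's criterion in the half-line model, and extends the criterion to internal killing. Like Yamato's, it is not a condition on the tail of $\nu$ alone. Corollary 4.6 gives sufficient conditions of that kind.

## 2. Assumptions, definitions and previous results

### 2.1. Terminology

Let $I$ be an interval with endpoints $-\infty\le\ell<r\le\infty$ and $r\notin I$. Up to reflection, this excludes only compact intervals. Let $X$ be a regular diffusion on $I$, with speed measure $m$, an arbitrary killing measure, and lifetime $\tau$. The process is killed if it reaches an endpoint outside $I$.

Let $T_y$ be the hitting time of $y$, with $T_y=\infty$ if the process dies first. Regularity means that $\mathbb P_x(T_y<\infty)>0$ for all $x,y\in I$. Expectations $\mathbb E_x[e^{\beta T_y}]$ are taken over $\{T_y<\infty\}$, and any event concerning $X_t$ includes $\{\tau>t\}$. We write $I_c=\{x\in I:x<c\}$ and $\nu(g)=\int g\,d\nu$. The total variation norm $\|\cdot\|$ is normalized to be the $L^1$ norm of the density.

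We use the following standard facts. For the first two see Itô and McKean (1965, Chapter 4) and Borodin and Salminen (2002, Chapter II).

**(D1)** The semigroup is $P_t=e^{-tL}$, with $L\ge0$ self-adjoint on $L^2(m)$. It has a positive, symmetric, jointly continuous density $p(t,x,y)$ with respect to $m$. The function $p(\cdot,x,x)$ is completely monotone, and $\int_0^\infty e^{-t}p(t,x,y)\,dt$ is finite and continuous.

The same holds on $I_c$ for the process killed at $T_c$, whose density we call $p_c$. The bottoms of the two spectra are denoted by $\lambda_0$ and $\lambda(c)$.

**(D2)** If $w$ lies between $x$ and $y$, endpoints included, then
$$p(t,x,y)=\int_{[0,t)}p(t-s,w,y)\,\mathbb P_x(T_w\in ds).\tag{2.1}$$
When $x\le w\le y<c$, the same formula holds for $p_c$. For $x,y<c$,
$$p(t,x,y)=p_c(t,x,y)+\int_{[0,t)}p(t-s,c,y)\,\mathbb P_x(T_c\in ds).\tag{2.2}$$

**(D3)** [Karlin and McGregor (1959)] For $x\le x'$ and $y\le y'$,
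$$p(t,x,y')\,p(t,x',y)\le p(t,x,y)\,p(t,x',y').\tag{2.3}$$
Also, a diffusion with infinite lifetime, traps allowed, is stochastically monotone: $\mathbb P_x(X_t<z)$ is nonincreasing in $x$. Both statements come from exchanging two independent copies when they meet.

### 2.2. The left boundary and the initial distribution

Our one structural assumption is the following.

**(H)** There are $o<c_0$ in $I$ and $\beta_0>\lambda_0$ such that $\mathbb E_o[e^{\beta_0(\tau\wedge T_{c_0})}]<\infty$.

Some intermediate results need only its spectral counterpart.

**(H₀)** There is $c_0\in(\ell,r)$ such that $\lambda(c_0)>\lambda_0$.

Feller's boundary classification will always refer to the motion without internal killing.

**Lemma 2.1.** *Suppose that $\ell$ is regular, exit or entrance, or that near $\ell$ the killing has a rate $\kappa$ with $\liminf_{x\to\ell}\kappa(x)>\lambda_0$. Then $\sup_{x<c_0}\mathbb E_x[e^{\beta_0(\tau\wedge T_{c_0})}]<\infty$ for some $c_0>\ell$ and $\beta_0>\lambda_0$. In particular, (H) holds.*

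*Proof.* In the second case, $\tau\wedge T_{c_0}$ is dominated by an exponential time of rate greater than $\lambda_0$ once $c_0$ is close to $\ell$.

In the first case, let $S$ be the scale function and put $\varepsilon(c)=\sup_{x<c}\mathbb E_x[\tau\wedge T_c]$. Up to a normalizing constant, $\varepsilon(c)$ is at most $\int_{I_c}(S-S(\ell))\,dm$ if $\ell$ is absorbing, and at most $\int_{I_c}(S(c)-S)\,dm$ otherwise. Hence $\varepsilon(c)\to0$ as $c\downarrow\ell$. Khasminskii's lemma bounds the exponential moment by $(1-\beta_0\varepsilon(c_0))^{-1}$ whenever $\beta_0\varepsilon(c_0)<1$. ∎

We call a distribution $\nu$ on $I$ *admissible* if $\mathbb E_\nu[e^{\beta(\tau\wedge T_a)}]<\infty$ for some $a\in I$ and $\beta>\lambda_0$. Lemma 3.2 shows that, under (H), this includes all compactly supported distributions. The process *escapes to $r$* if $\mu^\nu_t(I_z)\to0$ for every $z<r$.

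### 2.3. The half-line model and previous results

The *half-line model* is the setting of Kolb and Steinsaltz (2012). Here $b\in L^1_{loc}([0,\infty))\cap C((0,\infty))$, $0\le\kappa\in C([0,\infty))$, and $\infty$ is inaccessible. The boundary condition is $2\alpha u(0)=u'(0)$ for some $\alpha\in[0,\infty]$, where $\alpha=\infty$ means $u(0)=0$ and $0\notin I$. We take
$$m(dx)=\gamma(x)\,dx,\qquad\gamma(x)=e^{2\int_0^xb}.$$
The motion is called *recurrent* if $\int_0^\infty\gamma^{-1}dx=\infty$. Condition (H) always holds in this model, by Lemma 2.1.

Let $\varphi_\lambda$ solve $L\varphi_\lambda=\lambda\varphi_\lambda$ with $\varphi_\lambda(0)=1/(1+\alpha)$ and $\frac12\varphi_\lambda'(0)=\alpha/(1+\alpha)$. It is positive on $(0,\infty)$ when $\lambda\le\lambda_0$. Weyl's spectral theorem gives a measure $\sigma$ of polynomial growth, whose support is the spectrum, such that
$$p(t,x,y)=\int e^{-\lambda t}\varphi_\lambda(x)\varphi_\lambda(y)\,\sigma(d\lambda).\tag{2.4}$$

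We record the result that we are extending. It is not used in our proofs.

**Theorem 2.2** [Kolb and Steinsaltz (2012), Sections 4 and 5]. *In the half-line model, let $\nu$ be compactly supported. Suppose that $\liminf_{x\to\infty}\kappa(x)>\lambda_0$, or that $\lim_{x\to\infty}\kappa(x)$ exists and is less than $\lambda_0$. If $m(\varphi_{\lambda_0})<\infty$, then $\mu_t^\nu$ converges to the normalization of $\varphi_{\lambda_0}m$. Otherwise the process escapes to infinity.*

## 3. Analytic results

Sections 3.1–3.3 establish the local behavior of the kernel and construct $\varphi$. Section 3.4 contains the monotonicity property on which the main theorem rests, and Section 3.5 makes it quantitative in the half-line model. We call a function of $t$ *fast* if it is $O(e^{-\beta t})$ as $t\to\infty$ for some $\beta>\lambda_0$.

### 3.1. Local comparison

**Lemma 3.1.** *Let $a\in I$ and let $J\subset I$ be compact. For all large $t$ we have $p(t,x,y)\le Cp(t,a,a)$ on $J\times J$. Moreover, for each $\beta>\lambda_0$,*
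$$\lim_{t\to\infty}\frac{p(t-s,a,a)}{p(t,a,a)}=e^{\lambda_0s},\qquad \frac{p(t-s,a,a)}{p(t,a,a)}\le C_\beta e^{\beta s}\quad(0\le s\le t-1).\tag{3.1}$$
*In particular, fast functions are $o(p(t,a,a))$. The corresponding statements hold for $p_c$ and $\lambda(c)$.*

*Proof.* By regularity and path continuity there are $t_0,\varepsilon>0$ with $\mathbb P_a(T_x<t_0)\ge\varepsilon$ for all $x\in J$. Since $p(\cdot,x,x)$ is nonincreasing, (2.1) and the Cauchy–Schwarz inequality give
$$\varepsilon\,p(t,x,x)\le p(t,a,x)\le p(t,a,a)^{1/2}p(t,x,x)^{1/2}\qquad(t\ge t_0).$$
This proves the first claim on the diagonal, and Cauchy–Schwarz extends it to $J\times J$.

By complete monotonicity, $\rho(t)=-\partial_t\log p(t,a,a)$ decreases to a limit $\lambda_*$. The identity $p(t+2,a,a)=\|P_{t/2}\,p(1,a,\cdot)\|_2^2$ gives $\lambda_*\ge\lambda_0$. The first claim gives $\langle g,P_tg\rangle=O(p(t,a,a))$ for $g$ in the dense set $C_c(I)$, so $\lambda_*\le\lambda_0$. Now (3.1) follows, with $\log C_\beta=\int_1^\infty(\rho-\beta)^+dt$. ∎

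### 3.2. The spectrum at the left boundary

**Lemma 3.2.**

(a) *(H) implies (H₀), and (H₀) implies $\lambda(c)>\lambda_0$ for every $c\in(\ell,r)$.*

(b) *Assume (H), and let $a<c$ in $I$. Then $\mathbb E_a[e^{\beta(\tau\wedge T_c)}]<\infty$ for some $\beta>\lambda_0$, and $y\mapsto\mathbb E_y[e^{\lambda_0T_a}]$ is square integrable on $I_a$.*

(c) *Under (H), every compactly supported distribution is admissible. In the cases covered by Lemma 2.1, so is every distribution whose support stays away from $r$.*

*Proof.* Put $G_c^\beta(x,y)=\int_0^\infty e^{\beta t}p_c(t,x,y)\,dt$. This is finite when $\beta<\lambda(c)$, and
$$\int G^\beta_c(x,y)\,m(dy)=\int_0^\infty e^{\beta t}\,\mathbb P_x(\tau\wedge T_c>t)\,dt.$$
By (2.1),
$$G_c^\beta(x,y)=\mathbb E_x[e^{\beta T_w}]\,G^\beta_c(w,y)\qquad(x\le w\le y<c).\tag{3.2}$$

(a) Under (H), $G^{\beta_0}_{c_0}(o,y)$ is finite for some $y\in(o,c_0)$. Then $G_{c_0}^{\beta_0}(y,y)<\infty$ by (3.2), and Lemma 3.1 gives $\lambda(c_0)\ge\beta_0$.

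Now assume (H₀). The function $\lambda(\cdot)$ is nonincreasing and at least $\lambda_0$, so we need only consider $c>c_0$. Imposing additional killing at $c_0$ changes the resolvent kernel $G^{-1}_c$ by a kernel of rank one. The result is the direct sum of $G^{-1}_{c_0}$ and a bounded kernel on $[c_0,c)$, and the latter is Hilbert–Schmidt. By Weyl's theorem on the essential spectrum, the generator killed at $c$ has only discrete spectrum below $\lambda(c_0)$.

If $\lambda(c)=\lambda_0$, there is therefore an eigenfunction $g\in L^2(I_c,m)$ for this value. Extend it by zero. Since $p\ge p_c$,
$$\langle|g|,P_1|g|\rangle\ge e^{-\lambda_0}\|g\|_2^2.$$
As $P_1$ has norm $e^{-\lambda_0}$, it follows that $P_1|g|=e^{-\lambda_0}|g|$. This is impossible, because $P_1|g|$ is everywhere positive.

(b) Take $\lambda_0<\beta<\min(\beta_0,\lambda(c))$. By the semigroup property,
$$\|G^\beta_c(\cdot,a)\|_2^2=\int_0^\infty te^{\beta t}p_c(t,a,a)\,dt<\infty.$$
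Together with (3.2) this gives the square integrability.

Let $w=\min(a,o)$. By (3.2), $G_c^\beta(\cdot,a)$ is a constant multiple of $G^\beta_{c_0}(\cdot,o)$ on $I_w$, so it is integrable there by (H). It is integrable on $[w,c)$ because it lies in $L^2$. This gives the exponential moment.

(c) For $a\le x\le c$, the strong Markov property at $T_x$ gives
$$\mathbb P_a(T_c<\infty)\,\mathbb E_x[e^{\beta(\tau\wedge T_c)}]\le\mathbb E_a[e^{\beta(\tau\wedge T_c)}].$$
So the moment in (b) is bounded over starting points in $[a,c]$. In the cases of Lemma 2.1, take $a=c_0$. The strong Markov property at $T_{c_0}$ then extends the bound to starting points in $I_{c_0}$. ∎

### 3.3. Strong ratio limit theorem

Write $N*g(t)=\int_{[0,t)}g(t-s)\,N(ds)$. The next lemma is of a type familiar from the theory of subexponential distributions [Chover, Ney and Wainger (1973)].

**Lemma 3.3.** *Let $a<c$ in $I$, and let $N$ be a measure on $[0,\infty)$ such that $R=N*p_c(\cdot,a,a)$ is fast. Then*
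$$\lim_{t\to\infty}\frac{N*p(\cdot,a,a)(t)}{p(t,a,a)}=\int e^{\lambda_0s}N(ds)<\infty.$$

*Proof.* Since $p_c(\cdot,a,a)$ is positive and nonincreasing, $N$ is locally finite and $N([t-1,t))\le R(t)/p_c(1,a,a)$. Thus $\int e^{\beta s}N(ds)<\infty$ for some $\beta>\lambda_0$. By (3.1) and dominated convergence, the range $s<t-1$ contributes the stated limit.

The remaining range contributes $O(R(t))$ to the numerator, provided that $p(u,a,a)\le Cp_c(u,a,a)$ for $u\le1$. To prove this, note that for $x,y\in[a,c]$, (2.3) gives
$$p(u,a,c)\,p(u,x,y)\le p(u,a,y)\,p(u,x,c).$$
Integrating in $x$ and $y$, we get $p(u,a,c)\langle\mathbf 1_{[a,c]},P_u\mathbf 1_{[a,c]}\rangle\le1$. The inner product is positive and nonincreasing in $u$, so $p(u,a,c)$ is bounded for $u\le1$. By (2.2), so is $p(u,a,a)-p_c(u,a,a)$. Finally, $p_c(u,a,a)\ge p_c(1,a,a)>0$. ∎

**Proposition 3.4.** *Assume (H₀). There is a positive, locally bounded function $\varphi$ on $I$, unique up to a constant factor, such that*
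$$\varphi(x)=\varphi(a)\,\mathbb E_x[e^{\lambda_0T_a}]\qquad(x\le a).\tag{3.3}$$
*Fix $o\in I$ and put $Z(t)=p(t,o,o)/\varphi(o)^2$. Then for all $x,y\in I$,*
$$p(t,x,y)/Z(t)\to\varphi(x)\varphi(y).\tag{3.4}$$

*Proof.* Let $x,y<a<c$. Let $N$ be the convolution of the laws of $T_a$ under $\mathbb P_x$ and $\mathbb P_y$, restricted to $[0,\infty)$. By (D2) and symmetry,
$$\begin{aligned}p(t,x,y)&=p_a(t,x,y)+N*p(\cdot,a,a)(t),\\ p_c(t,x,y)&=p_a(t,x,y)+N*p_c(\cdot,a,a)(t).\end{aligned}$$
The second line is fast, by Lemmas 3.1 and 3.2(a). Lemma 3.3 therefore gives
$$p(t,x,y)/p(t,a,a)\to\mathbb E_x[e^{\lambda_0T_a}]\,\mathbb E_y[e^{\lambda_0T_a}]\in(0,\infty).$$
These expectations are multiplicative along increasing sequences of points, so (3.3) is a consistent definition. Taking $a$ to the right of $x$, $y$ and $o$ gives (3.4). Local boundedness follows from Lemma 3.1. ∎

We call $\varphi$ the *principal eigenfunction*. In the half-line model, (3.4) is Proposition 3.9 of Kolb and Steinsaltz (2012), with $\varphi=\varphi_{\lambda_0}$, and we use that normalization there. Proposition 3.4 verifies the ratio limit conjecture of Davies (1997) in one dimension whenever (H₀) holds at one of the two ends. For a counterexample on a manifold with two ends, see Li (2026).

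### 3.4. Monotonicity

**Lemma 3.5.** *Assume (H₀). For $z\in I$ and $t>0$, the function $P_t(\varphi\mathbf 1_{I_z})/\varphi$ is nonincreasing on $I$.*

*Proof.* Fix $c\in(z,r)$. By (3.3), for $y\le c$ the measure
$$\mathbb Q_y=\frac{\varphi(c)}{\varphi(y)}\,e^{\lambda_0T_c}\mathbf 1_{\{T_c<\infty\}}\,\mathbb P_y$$
is a probability. Under this Doob transform, $X$ stopped at $T_c$ is a diffusion with infinite lifetime and a trap at $c$. The Markov property gives
$$\mathbb Q_y(X_{t\wedge T_c}<z)=\frac{e^{\lambda_0t}}{\varphi(y)}\,\mathbb E_y[\varphi(X_t);\,X_t<z,\ t<T_c].$$
By (D3), this is nonincreasing in $y$. A path that is alive at time $t$ has stayed in a compact subset of $I$. Letting $c\uparrow r$, we obtain the result by monotone convergence. ∎

### 3.5. The process started from a regular boundary

In this subsection we work in the half-line model. Define
$$\mathcal Kg(y)=2\int_0^y\frac{dz}{\varphi(z)^2\gamma(z)}\int_0^zg\,\varphi^2\,dm,\qquad\theta_k=\mathcal K^k1,\qquad\theta=\theta_1.$$
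The differential equation for $\varphi_\lambda$ is equivalent to $\varphi_\lambda/\varphi=1+(\lambda_0-\lambda)\mathcal K(\varphi_\lambda/\varphi)$. On a bounded interval we have $(\varphi^2\gamma)(x)\le C(\varphi^2\gamma)(z)$ for $x\le z$. Iteration gives, for $y$ in such an interval,
$$\varphi_\lambda(y)=\varphi(y)\sum_{k\ge0}(\lambda_0-\lambda)^k\theta_k(y),\qquad0\le\theta_k(y)\le\frac{(2Cy^2)^k}{(2k)!}.\tag{3.5}$$
In particular $|\varphi_\lambda/\varphi|\le\exp(C'|\lambda-\lambda_0|^{1/2})$ on bounded intervals. This bound justifies the limits and derivatives that we take under spectral integrals.

We also use the following elementary fact. If $\rho$ is a measure on $[\lambda_0,\infty)$ of polynomial growth with $\lambda_0$ in its support, and $g$ is continuous and $O(e^{C\sqrt\lambda})$, then
$$\frac{\int g(\lambda)e^{-\lambda t}\rho(d\lambda)}{\int e^{-\lambda t}\rho(d\lambda)}\to g(\lambda_0).\tag{3.6}$$

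Set
$$\begin{aligned}f(t,y)&=\int e^{-\lambda t}\varphi_\lambda(y)\,\sigma(d\lambda)=\lim_{x\downarrow0}\frac{p(t,x,y)}{\varphi(x)},\\ Z_0(t)&=\int e^{-\lambda t}\sigma(d\lambda)=\lim_{y\downarrow0}\frac{f(t,y)}{\varphi(y)}.\end{aligned}$$
Parseval's identity gives $P_hf(t,\cdot)=f(t+h,\cdot)$ and $\langle f(t,\cdot),f(h,\cdot)\rangle=Z_0(t+h)$. Since $f\ge0$, these identities show that $f>0$ on $(0,\infty)\times I$. Define
$$\sigma_t(d\lambda)=\frac{e^{-\lambda t}\sigma(d\lambda)}{Z_0(t)},\qquad\delta(t)=\int(\lambda-\lambda_0)\,\sigma_t(d\lambda),$$
so that $\delta(t)\to0$. Finally, for $x,y>0$ put
$$w_t(x,y)=\frac{p(t,x,y)}{f(t,x)\varphi(y)},\qquad w_t(0,y)=\lim_{x\downarrow0}w_t(x,y)=\frac{f(t,y)}{Z_0(t)\varphi(y)}.$$

**Lemma 3.6.** *The function $w_t(x,y)$ is nondecreasing in $x$, and $w_t(0,y)$ increases to $1$ as $t\to\infty$. For each $a>0$ there is $C$ such that*
$$|w_t(x,y)-1|\le C\min\{1,\delta(t)\theta(y)\}\qquad(x\le a,\ y>0,\ t\ge1).\tag{3.7}$$

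*Proof.* Monotonicity in $x$ follows from (2.3), on dividing by $\varphi(y)$ and letting $y\downarrow0$. The number $w_{t+h}(0,y)$ is the average of $w_t(x,y)$ with respect to the probability measure $f(h,x)f(t,x)\,m(dx)/Z_0(t+h)$. It is therefore at least $w_t(0,y)$. Moreover $w_t(0,\cdot)=\int(\varphi_\lambda/\varphi)\,\sigma_t(d\lambda)\to1$ by (3.6).

Put $g_t=\int(\lambda-\lambda_0)(\varphi_\lambda/\varphi)\,\sigma_t(d\lambda)$. Then
$$0\le\partial_tw_t(0,\cdot)=\delta(t)\,w_t(0,\cdot)-g_t,$$
so $g_t\le\delta(t)$. Averaging the integral equation for $\varphi_\lambda/\varphi$ against $\sigma_t$ gives
$$1-w_t(0,\cdot)=\mathcal Kg_t\le\delta(t)\theta.$$
This proves the lower bound on $w_t(x,y)$ in (3.7).

For the upper bound let $F_z=\int_0^zf(t,x)\varphi(x)\,m(dx)$. By Lemma 3.5,
$$\int_0^zw_t(x,y)f(t,x)\varphi(x)\,m(dx)=\frac{P_t(\varphi\mathbf 1_{I_z})(y)}{\varphi(y)}\le F_z,$$
because $F_z$ is the limit of the middle expression as $y\downarrow0$. Taking $z=a+1$ and using monotonicity in $x$, we find
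$$F_a\,w_t(0,y)+(F_{a+1}-F_a)\,w_t(a,y)\le F_{a+1}.$$
Thus
$$w_t(a,y)-1\le\frac{F_a}{F_{a+1}-F_a}\bigl(1-w_t(0,y)\bigr).$$
The fraction is bounded for $t\ge1$, since $F_z/Z_0(t)\to\int_0^z\varphi^2dm$. ∎

## 4. Convergence to quasistationarity

### 4.1. The dichotomy for arbitrary killing

We return to the general setting of Section 2.1.

**Theorem 4.1.** *Assume (H), and let $\nu$ be admissible. Then $\nu(\varphi)<\infty$, and the following dichotomy holds.*

(a) *If $m(\varphi)<\infty$, then $\pi=\varphi m/m(\varphi)$ is quasistationary, and*
$$\|\mu_t^\nu-\pi\|\to0,\qquad\mathbb P_\nu(\tau>t)\sim\nu(\varphi)\,m(\varphi)\,Z(t).$$

(b) *If $m(\varphi)=\infty$, the process escapes to $r$.*

*In particular, the conclusion of Theorem 2.2 holds with no assumption on $\kappa$ at infinity.*

*Proof.* *Step 1: to the left of the starting point.* Fix $a<c$ in $I$, and let $g$ be either $1$ or $\varphi$. Put $N=\int_{I_a}g(y)\,\mathbb P_y(T_a\in\cdot)\,m(dy)$. By (2.1),
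$$N*p_c(\cdot,a,a)(t)=\int_{I_a}p_c(t,a,y)g(y)\,m(dy),$$
and similarly for $p$. For $g=1$ the right side is at most $\mathbb P_a(\tau\wedge T_c>t)$. For $g=\varphi$ it is at most $p_c(2t,a,a)^{1/2}\|\varphi\mathbf 1_{I_a}\|_2$. In both cases it is fast, by Lemma 3.2. Lemma 3.3 and (3.3) now give
$$\frac1{Z(t)}\int_{I_a}p(t,a,y)g(y)\,m(dy)\to\varphi(a)\int_{I_a}g\varphi\,dm<\infty.\tag{4.1}$$

*Step 2: to the right of the starting point.* For $y\ge a$ and $x\in[a,c)$, (2.3) gives
$$p(t,a,y)\,p(t,x,a)\le p(t,a,a)\,p(t,x,y).$$
Integrate against $\varphi(x)\,m(dx)$, enlarge $[a,c)$ to $I_c$ on the right side, and apply Lemma 3.5. This yields
$$\frac{p(t,a,y)}{p(t,a,a)}\le\frac{P_t(\varphi\mathbf 1_{I_c})(y)}{P_t(\varphi\mathbf 1_{[a,c)})(a)}\le\frac{\varphi(y)}{\varphi(a)}\cdot\frac{P_t(\varphi\mathbf 1_{I_c})(a)}{P_t(\varphi\mathbf 1_{[a,c)})(a)}.$$
By (4.1), (3.4) and Lemma 3.1, the last fraction converges to the finite number $\int_{I_c}\varphi^2dm\big/\int_{[a,c)}\varphi^2dm$. Hence, for all large $t$,
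$$p(t,a,y)\le C_a\,\varphi(y)Z(t)\qquad\text{for every }y\ge a.\tag{4.2}$$

Let $z\in(\ell,r]$ be such that $\int_{I_z}\varphi\,dm<\infty$. By (4.1), every $z<r$ qualifies. We combine (3.4) with Scheffé's lemma to the left of $a$, using (4.1), and with dominated convergence to the right of $a$, using (4.2). Since $a$ was arbitrary, for every $x\in I$,
$$\int_{I_z}\Bigl|\frac{p(t,x,y)}{Z(t)}-\varphi(x)\varphi(y)\Bigr|\,m(dy)\to0.\tag{4.3}$$

*Step 3: the initial distribution.* Now take $a$ and $\beta$ as in the definition of admissibility. By (4.3) and (3.1), for $t\ge1$ and $0\le s\le t$,
$$\mathbb P_a(X_{t-s}<z)\le CZ(\max\{t-s,1\})\le C'e^{\beta s}Z(t).$$
Also $e^{-\beta t}=O(Z(t))$. The strong Markov property therefore gives, uniformly in $x$,
$$\begin{aligned}\mathbb P_x(X_t<z)&\le\mathbb P_x(\tau\wedge T_a>t)+C'Z(t)\,\mathbb E_x[e^{\beta T_a}]\\&\le C''Z(t)\,\mathbb E_x[e^{\beta(\tau\wedge T_a)}].\end{aligned}$$
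Dividing by $Z(t)$ and letting $t\to\infty$ shows that $\nu(\varphi)<\infty$. The same bound lets us integrate (4.3) against $\nu$ by dominated convergence. Thus
$$\mathbb P_\nu(X_t\in\cdot)/Z(t)\to\nu(\varphi)\,\varphi m\quad\text{in total variation on }I_z.$$

In case (a) we take $z=r$ and normalize. Quasistationarity of $\pi$ follows by letting $t\to\infty$ in $\mu^\nu_{t+s}=\mu^\nu_tP_s/\mu^\nu_t(P_s1)$. In case (b), $\mathbb P_\nu(\tau>t)/Z(t)\to\infty$, whereas $\mathbb P_\nu(X_t<z)/Z(t)$ stays bounded for each $z<r$. ∎

The rest of Section 4 concerns the half-line model.

**Proposition 4.2.** *If $m(\varphi)=\infty$, the process escapes to infinity from every initial distribution, and there is no quasistationary distribution.*

*Proof.* Letting the smaller starting point tend to $0$ in (2.3), we get $f(t,y')p(t,x,y)\le f(t,y)p(t,x,y')$ for $y\le z<y'$. Integration in all three variables gives
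$$\frac{\mu_t^\nu([0,z])}{\mu_t^\nu((z,\infty))}\le\frac{\int_0^zw_t(0,\cdot)\,\varphi\,dm}{\int_z^\infty w_t(0,\cdot)\,\varphi\,dm}.$$
The right side tends to $0$, by Lemma 3.6 and monotone convergence. A quasistationary initial distribution could not escape, so none exists. ∎

### 4.2. The rate of convergence

**Theorem 4.3.** *Suppose that $m(\varphi)<\infty$ and that $\nu$ has bounded support. Then*
$$\|\mu_t^\nu-\pi\|\le C\int\min\{1,\delta(t)\theta\}\,d\pi\qquad(t\ge1).$$
*If also $\pi(\theta)<\infty$ and $\lambda_0$ is not isolated in the spectrum, then*
$$\|\mu_t^\nu-\pi\|\sim\delta(t)\int|\theta-\pi(\theta)|\,d\pi.\tag{4.4}$$

*Proof.* Let $w(y)$ be the average of $w_t(x,y)$ with respect to the normalization of $f(t,x)\,\nu(dx)$. Then $\mu_t^\nu=w\pi/\pi(w)$, so
$$\|\mu_t^\nu-\pi\|=\frac{\pi(|w-\pi(w)|)}{\pi(w)}.$$
For $t\ge1$ we have $\pi(w)\ge\pi(w_1(0,\cdot))>0$. The first claim now follows from (3.7).

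For the second claim, (2.4) gives
$$\frac{w(y)-1}{\delta(t)}=\frac1{\int\nu(\varphi_\lambda)\,\sigma_t(d\lambda)}\int\frac{\varphi_\lambda(y)/\varphi(y)-1}{\lambda-\lambda_0}\,\nu(\varphi_\lambda)\,\frac{(\lambda-\lambda_0)\,\sigma_t(d\lambda)}{\delta(t)}.$$
Since $\lambda_0$ is not isolated, it belongs to the support of $(\lambda-\lambda_0)\sigma(d\lambda)$. By (3.5) and (3.6), the expression tends to $-\theta(y)$. By (3.7) it is bounded in absolute value by $C\theta(y)$, so it converges in $L^1(\pi)$. This gives (4.4). ∎

By (3.5), $(\lambda_0-\lambda)\theta\varphi\le\varphi_\lambda$ for $\lambda<\lambda_0$. Lemma 4.4 below therefore shows that $\pi(\theta)<\infty$ whenever the motion is recurrent and $\limsup\kappa<\lambda_0$.

The right side of (4.4) does not depend on $\nu$. For Brownian motion with drift $-1$, absorbed at $0$, we have $\theta(y)=y^2/3$ and $\delta(t)=3/(2t)$, so it equals $(2t)^{-1}\int_0^\infty|y^2-6|\,ye^{-y}\,dy$.

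### 4.3. Low killing at infinity: domains of attraction

The next lemma is classical when $\kappa\equiv0$.

**Lemma 4.4.** *Suppose that the motion is recurrent and that $\limsup_{x\to\infty}\kappa(x)<\lambda\le\lambda_0$. Then $m(\varphi_\lambda)<\infty$. If $\infty$ is natural, then $P_t\varphi_\lambda=e^{-\lambda t}\varphi_\lambda$, so that $\pi_\lambda=\varphi_\lambda m/m(\varphi_\lambda)$ is quasistationary.*

*Proof.* On some half-line $[a,\infty)$ we have $(\gamma\varphi_\lambda')'\le-\varepsilon\gamma\varphi_\lambda$ with $\varepsilon>0$. If $\gamma\varphi'_\lambda$ became negative there, recurrence would force $\varphi_\lambda\to-\infty$. Hence $\varepsilon\int_a^\infty\varphi_\lambda\,dm\le\gamma(a)\varphi'_\lambda(a)$.

The function $\gamma\varphi_{-1}'$ is positive and increasing on $(0,\infty)$, so $\varphi_{-1}(y)\ge c\int_1^y\gamma^{-1}dx$ for $y\ge1$. If $\infty$ is natural, this shows that $m(\varphi_{-1})=\infty$. Consequently $\varphi_\lambda(z)/\varphi_{-1}(z)\to0$ along some sequence $z\to\infty$.

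For $x<z$, Itô's formula and optional stopping give
$$\varphi_\lambda(x)=e^{\lambda t}\,\mathbb E_x[\varphi_\lambda(X_t);t<T_z]+\varphi_\lambda(z)\,\mathbb E_x[e^{\lambda T_z};T_z\le t].$$
Since $\mathbb E_x[e^{-T_z}]=\varphi_{-1}(x)/\varphi_{-1}(z)$, the last term is at most $e^{(\lambda+1)t}\varphi_{-1}(x)\varphi_\lambda(z)/\varphi_{-1}(z)$. Let $z\to\infty$ along the sequence. ∎

When $\alpha=\infty$, we let $T_0$ denote the time of absorption at $0$. The probability of a visit to $0$ after time $t$ is
$$H_\nu(t)=\mathbb E_\nu\bigl[\mathbb P_{X_t}(T_0<\infty);\ \tau>t\bigr].$$
For recurrent motion with $\kappa\equiv0$, this is simply $\mathbb P_\nu(\tau>t)$.

**Theorem 4.5.** *Suppose that the motion is recurrent, $\infty$ is natural, and $\limsup_{x\to\infty}\kappa(x)<\lambda\le\lambda_0$. For an arbitrary initial distribution $\nu$, the following are equivalent:*

(a) *$\mu_t^\nu\to\pi_\lambda$ in total variation;*

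(b) *$\mu_t^\nu\to\pi_\lambda$ weakly;*

(c) *$H_\nu(t+u)/H_\nu(t)\to e^{-\lambda u}$ for every $u>0$.*

The proof recovers the density in the interior from its behavior at the boundary, by a series in time derivatives. This device goes back to Holmgren's work on the heat equation. For variable coefficients it underlies the flatness method in control theory [Martin, Rosier and Rouchon (2016)].

*Proof.* Clearly (a) implies (b). Assume (b), and test against the bounded continuous functions $\mathbb P_y(\tau>u)$ and $\mathbb P_y(T_0<\infty)$. We find that $\mathbb P_\nu(\tau>t+u)/\mathbb P_\nu(\tau>t)\to e^{-\lambda u}$, and that $H_\nu(t)/\mathbb P_\nu(\tau>t)$ has a positive limit. This gives (c). From now on we assume (c).

*Step 1: the boundary.* If $\alpha=\infty$, then $f(\cdot,y)=\frac12\partial_xp(\cdot,0,y)$ is the density of $T_0$ under $\mathbb P_y$ [Itô and McKean (1965), Section 4.11]. Otherwise $f(\cdot,y)=(1+\alpha)p(\cdot,0,y)$, and (2.1) applies. In both cases, for $\eta<\lambda_0$,
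$$\psi_\eta(y):=\int_0^\infty e^{\eta u}f(u,y)\,du=c_\eta\,\mathbb E_y[e^{\eta T_0}],\qquad0<c_\eta<\infty.\tag{4.5}$$
Our hypotheses imply $\lambda_0>0$, so $\eta=0$ is allowed. Put
$$F(t)=\int f(t,x)\,\nu(dx),\qquad M(t)=\int_t^\infty F(u)\,du=c_0H_\nu(t).$$
By (c), the measures $F(t+u)\,du/(\lambda M(t))$, restricted to $u>-t$, converge vaguely on $\mathbb R$ to $e^{-\lambda u}du$.

*Step 2: from the boundary to the interior.* Let $\chi\in C_c^\infty(\mathbb R)$ satisfy $\|\chi^{(k)}\|_\infty\le C^{k+1}(k!)^{3/2}$ for all $k$. By (3.5), for each $y>0$ the series
$$\chi_y=\varphi(y)\sum_{k\ge0}\theta_k(y)\Bigl(\lambda_0-\frac d{du}\Bigr)^k\chi$$
converges uniformly to a continuous function that vanishes outside the support of $\chi$. Integration by parts and (3.5) give
$$\int e^{-\xi u}\chi_y(u)\,du=\varphi_\xi(y)\int e^{-\xi u}\chi(u)\,du\qquad(\xi\in\mathbb R).$$
By (2.4), as soon as $t+\operatorname{supp}\chi\subset(0,\infty)$,
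$$\int\chi(u)\,p(t+u,x,y)\,du=\int\chi_y(u)\,f(t+u,x)\,du\qquad\text{for all }x.\tag{4.6}$$

Set $V_t(u,y)=(\lambda M(t))^{-1}\int p(t+u,x,y)\,\nu(dx)$. Since $F$ is integrable, we may integrate (4.6) against $\nu$. Step 1 then gives
$$\int\chi(u)V_t(u,y)\,du\to\int\chi_y(u)e^{-\lambda u}du=\varphi_\lambda(y)\int\chi(u)e^{-\lambda u}du.$$
Our test functions form a Gevrey class, which contains nonnegative mollifiers of arbitrarily small support. Since $V_t\ge0$, approximation shows that for each $y$ the measures $V_t(u,y)\,du$ converge vaguely to $\varphi_\lambda(y)e^{-\lambda u}du$.

Now take a continuous $\chi\ge0$, supported in $[-2,-1]$, with integral $1$. The semigroup property gives
$$V_t(0,y)=\int\!\!\int\chi(u)\,p(-u,x,y)\,V_t(u,x)\,du\,m(dx).$$
We apply vague convergence to the inner integral and Fatou's lemma to the outer one. By Lemma 4.4,
$$\liminf_{t\to\infty}V_t(0,y)\ge\int\chi(u)e^{-\lambda u}P_{-u}\varphi_\lambda(y)\,du=\varphi_\lambda(y).\tag{4.7}$$

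*Step 3: no mass is lost.* Choose $\limsup\kappa<\eta<\eta'<\lambda$. By (c) and the monotonicity of $M$, we have $M(t+u)/M(t)\le Ce^{-\eta'u}$ for large $t$ and all $u\ge0$. Therefore
$$\begin{aligned}\int V_t(0,\cdot)\,\psi_\eta\,dm&=\frac1{\lambda M(t)}\int_0^\infty e^{\eta u}F(t+u)\,du\\&=\frac1\lambda\Bigl(1+\eta\int_0^\infty e^{\eta u}\,\frac{M(t+u)}{M(t)}\,du\Bigr)\to\frac1{\lambda-\eta}.\end{aligned}$$

On the other hand, Lemma 4.4 gives $\int w_u(x,\cdot)\,\varphi\varphi_\lambda\,dm=e^{-\lambda u}\varphi_\lambda(x)/f(u,x)$. Let $x\downarrow0$, using the monotonicity in Lemma 3.6. We obtain $\int f(u,\cdot)\varphi_\lambda\,dm=e^{-\lambda u}$, and hence
$$\int\varphi_\lambda\psi_\eta\,dm=\frac1{\lambda-\eta}.$$
By (4.7) and dominated convergence, $\int(\varphi_\lambda-V_t(0,\cdot))^+\psi_\eta\,dm\to0$. Since the weighted masses also converge, $V_t(0,\cdot)\to\varphi_\lambda$ in $L^1(\psi_\eta m)$.

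It remains to bound $\psi_\eta$ from below. Choose $a$ with $\kappa\le\eta$ on $[a,\infty)$. Recurrence and the Feynman–Kac formula give $\mathbb E_y[e^{\eta T_a}]\ge1$ for $y\ge a$. For $y\le a$ we have $\mathbb P_y(T_0<\infty)\ge\mathbb P_a(T_0<\infty)$. By (4.5), $\psi_\eta\ge c_\eta\,\mathbb P_a(T_0<\infty)>0$ everywhere. Thus $V_t(0,\cdot)\to\varphi_\lambda$ in $L^1(m)$, and normalizing gives (a). ∎

**Corollary 4.6.** *Under the assumptions of Theorem 4.5, $\|\mu_t^\nu-\pi_\lambda\|\to0$ in each of the following cases:*

(a) *$\lambda=\lambda_0$ and $\nu(\varphi)<\infty$;*

(b) *$\kappa\equiv0$, $\lambda<\lambda_0$, and $\nu((x,\infty))/\pi_\lambda((x,\infty))\to c\in(0,\infty)$ as $x\to\infty$.*

*Proof.* (a) By Lemma 3.6, $F(t)/Z_0(t)=\int w_t(0,\cdot)\,\varphi\,d\nu\to\nu(\varphi)$. By (3.6), $F(t+u)/F(t)\to e^{-\lambda_0u}$, and this property passes to the tail integral $M$.

(b) The function $x\mapsto\mathbb P_x(\tau>t)$ is continuous and nondecreasing. For fixed $z$, integration by parts gives
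$$\mathbb P_\nu(\tau>t)=\int_z^\infty\nu((x,\infty))\,d_x\mathbb P_x(\tau>t)+O(\mathbb P_z(\tau>t)),$$
and likewise for $\pi_\lambda$. The error term is $o(e^{-\lambda t})$ by Theorem 4.1. Comparing the two formulas for large $z$ gives $\mathbb P_\nu(\tau>t)\sim ce^{-\lambda t}$, which implies condition (c) of Theorem 4.5. ∎

## 5. The critical case and the limits of the dichotomy

### 5.1. The critical case

When $\lim\kappa<\lambda_0$, Kolb and Steinsaltz (2012) showed that recurrence decides between convergence and escape. In the critical case it does not. Take $\alpha=0$, real parameters $u,v$, and
$$\gamma(x)=(1+x^2)^{u/2},\qquad g(x)=(1+x^2)^{-v/2},\qquad\kappa=K+\frac{(\gamma g')'}{2\gamma g}.$$
Then $\kappa(x)=K+O(x^{-2})$, and $\kappa\ge0$ if $K$ is large enough.

The function $g$ is a positive solution of $Lg=Kg$ satisfying the boundary condition, so $\lambda_0\ge K$. Test functions $\chi(x/n)$ with $\chi\in C_c^\infty((1,2))$ have Rayleigh quotient $K+O(n^{-2})$. Hence $\lambda_0=K$ and $\varphi=g$.

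By Theorem 4.1, the conditioned process converges exactly when $v>u+1$. The motion is recurrent exactly when $u\le1$. All four combinations occur. When $u+1<v\le(u+1)/2$, there is convergence although $\varphi\notin L^2(m)$.

### 5.2. Two natural boundaries

For chains on $\mathbb Z$, Yaglom limits can fail to exist [Kesten (1995)] or depend on the starting point [Foley and McDonald (2018)]. In those examples the local ratios already behave differently from (3.4). In the next example (3.4) holds, and the dichotomy still fails.

**Proposition 5.1.** *Let $q>1$. Let $X$ be Brownian motion on $\mathbb R$ with drift $-1$, started at $0$ and killed at rate*
$$\kappa(y)=\Bigl(\frac12+\frac q{1-y}+\frac{q(q+1)}{2(1-y)^2}\Bigr)\mathbf 1_{\{y<0\}}.$$
*Then $\lambda_0=\frac12$, (H₀) holds, $m(\varphi)<\infty$, and the expectation in (H) is finite for $\beta_0=\lambda_0$ and $o<c_0=0$. Nevertheless:*

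(a) *if $q<3/2$, then $\mu_t(J)\to0$ for every compact $J$;*

(b) *if $q=3/2$, then along some sequence $t\to\infty$ both $\mu_t([0,1])$ and $\mu_t((-\infty,-t/2])$ are bounded away from $0$.*

*Proof.* Take $m(dy)=e^{-2y}dy$. Let $\mathbb W_y$ be the law of driftless Brownian motion killed at rate $\kappa$, and let $k$ be its transition density with respect to Lebesgue measure. By Girsanov's theorem,
$$p(t,x,y)=e^{x+y-t/2}k(t,x,y).$$
The rate $\kappa$ lies between two positive multiples of $\mathbf 1_{\{y<0\}}$. The time that a Brownian bridge spends below $0$ is uniformly distributed, so $k(t,0,0)\asymp t^{-3/2}$ as $t\to\infty$. Thus
$$\lambda_0=\tfrac12,\qquad Z(t)\asymp t^{-3/2}e^{-t/2}.\tag{5.1}$$
Since $\kappa\ge\frac12$ on $(-\infty,0)$, we have $\lambda(0)\ge1$, which gives (H₀).

Put $h(y)=e^y(1-y)^{-q}$ for $y\le0$, and $h(y)=1+(1+q)y$ for $y\ge0$. This $C^1$ function solves $\frac12h''=\kappa h$ and vanishes at $-\infty$. Hence $\mathbb W_y(T_a<\infty)=h(y)/h(a)$ for $y\le a$, and (3.3) gives $\varphi(y)=e^yh(y)$. The measure $\varphi m=e^{-y}h(y)\,dy$ is finite because $q>1$. By (3.2), $G_0^{\lambda_0}(\cdot,o)$ is a multiple of $\varphi$ to the left of $o$. As in the proof of Lemma 3.2(b), it follows that $\mathbb E_o[e^{\lambda_0(\tau\wedge T_0)}]<\infty$.

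Write the unkilled path as $B_s-s$. For large $A$, the event that $|B_s|\le A+s^{2/3}$ for all $s$ has positive probability. On this event $\int_0^t\kappa(B_s-s)\,ds\le t/2+q\log t+C$ for $t\ge1$. Therefore, for large $t$,
$$\mathbb P_0(X_t\le-t/2)\ge c\,t^{-q}e^{-t/2}.\tag{5.2}$$
For every nondegenerate compact interval $J$, Lemma 3.1 and (3.4) give $\mathbb P_0(X_t\in J)\asymp Z(t)$. Comparing (5.1) with (5.2) proves (a).

Now let $q=3/2$. By (2.1),
$$e^{t/2}\,\mathbb P_0(\tau>t)=N*k(\cdot,0,0)(t),\qquad N=\int e^{-y}\,\mathbb W_y(T_0\in\cdot)\,dy,$$
where $N$ is a finite measure on $[0,\infty)$. For $y>0$ we have $\mathbb W_y(T_0>t)\le yt^{-1/2}$. For $y<0$, conditioning on $T_0<\infty$ produces a diffusion with drift $h'/h\ge1$, under which $T_0$ has mean at most $|y|$. Consequently
$$N((t,\infty))\le t^{-1/2}+\int_{-\infty}^0(1-y)^{-3/2}\min\{1,|y|/t\}\,dy=O(t^{-1/2}).$$

The measure $k(s,0,0)\,ds$ is also finite with tail $O(t^{-1/2})$. The same is then true of the convolution, that is,
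$$\int_t^\infty e^{s/2}\,\mathbb P_0(\tau>s)\,ds=O(t^{-1/2}).$$
So for every large $t$ there is a time $s\in[t,2t]$ with $\mathbb P_0(\tau>s)\le Cs^{-3/2}e^{-s/2}$. Along such times, (5.1) and (5.2) give (b). ∎

## References

Borodin, A. N. and Salminen, P. (2002). *Handbook of Brownian Motion—Facts and Formulae*, 2nd ed. Birkhäuser, Basel.

Champagnat, N. and Villemonais, D. (2017). Exponential convergence to quasi-stationary distribution for absorbed one-dimensional diffusions with killing. *ALEA* **14**. arXiv:1510.05794.

Champagnat, N. and Villemonais, D. (2023). General criteria for the study of quasi-stationarity. *Electron. J. Probab.* **28**. arXiv:1712.08092.

Chover, J., Ney, P. and Wainger, S. (1973). Functions of probability measures. *J. Analyse Math.* **26** 255–302.

Collet, P., Martínez, S. and San Martín, J. (1995). Asymptotic laws for one-dimensional diffusions conditioned to nonabsorption. *Ann. Probab.* **23** 1300–1314.

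Davies, E. B. (1997). Non-Gaussian aspects of heat kernel behaviour. *J. London Math. Soc. (2)* **55** 105–125.

Ferrari, P. A. and Rolla, L. T. (2015). Yaglom limit via Holley inequality. *Braz. J. Probab. Stat.* **29** 413–426.

Foley, R. D. and McDonald, D. R. (2018). Yaglom limits can depend on the starting state. *Adv. in Appl. Probab.* **50**. arXiv:1709.07578.

Hening, A. and Kolb, M. (2019). Quasistationary distributions for one-dimensional diffusions with singular boundary points. *Stochastic Process. Appl.* **129**. arXiv:1409.2387.

Itô, K. and McKean, H. P. (1965). *Diffusion Processes and Their Sample Paths*. Springer, Berlin.

Karlin, S. and McGregor, J. (1959). Coincidence probabilities. *Pacific J. Math.* **9** 1141–1164.

Keilson, J. and Kester, A. (1977). Monotone matrices and monotone Markov processes. *Stochastic Process. Appl.* **5** 231–241.

Kesten, H. (1995). A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps. *Adv. in Appl. Probab.* **27** 652–691.

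Kolb, M. and Steinsaltz, D. (2012). Quasilimiting behavior for one-dimensional diffusions with killing. *Ann. Probab.* **40** 162–212.

Li, B. (2026). A two-ended warped product manifold does not satisfy the strong ratio limit property. arXiv:2611.39394.

Lladser, M. and San Martín, J. (2000). Domain of attraction of the quasi-stationary distributions for the Ornstein–Uhlenbeck process. *J. Appl. Probab.* **37** 511–520.

Mandl, P. (1961). Spectral theory of semi-groups connected with diffusion processes and its application. *Czechoslovak Math. J.* **11** 558–569.

Martin, P., Rosier, L. and Rouchon, P. (2016). Null controllability of one-dimensional parabolic equations by the flatness approach. *SIAM J. Control Optim.* **54** 198–220.

Martínez, S., Picco, P. and San Martín, J. (1998). Domain of attraction of quasi-stationary distributions for the Brownian motion with drift. *Adv. in Appl. Probab.* **30** 385–408.

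Oçafrain, W. (2020). Polynomial rate of convergence to the Yaglom limit for Brownian motion with drift. *Electron. Commun. Probab.* **25**. arXiv:1911.03693.

Pollett, P. (2026). Domains of attraction of quasi-stationary distributions for an absorbed random walk. arXiv:2611.17791.

Steinsaltz, D. and Evans, S. N. (2007). Quasistationary distributions for one-dimensional diffusions with killing. *Trans. Amer. Math. Soc.* **359** 1285–1324.

Yamato, K. (2022). A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions. *J. Appl. Probab.* **59**. arXiv:2012.12971.
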